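# The maximum order of reduced graphs with given rank or inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghorbani, Mohammadian and Tayfeh-Rezaie proved that a reduced non-bipartite triangle-free graph of rank $r$ has at most $3\cdot2^{\lfloor r/2\rfloor-2}+\lfloor r/2\rfloor$ vertices. We show that $\lfloor r/2\rfloor$ can be replaced by the smaller of the numbers of positive and negative eigenvalues. We then drop the triangle-free hypothesis and determine the maximum order of an arbitrary reduced graph with a given rank, and with a given number of negative eigenvalues. This proves a conjecture of Akbari, Cameron and Khosrovshahi and a conjecture of Mohammadian. In each case we determine all extremal graphs.

## 1. Introduction

Two vertices are *twins* if they have the same neighbours. A graph is *reduced* if it has no twins and no isolated vertices. We write $n_+$ and $n_-$ for the numbers of positive and negative eigenvalues of a real symmetric matrix. For a graph $G$, these numbers and the rank refer to the adjacency matrix $A(G)$. The order of a graph or square matrix is denoted by $|\cdot|$.

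### Previous results

Kotlov and Lovász [8] proved that a reduced graph of rank $r$ has $O(2^{r/2})$ vertices, and gave a construction with
$$\mu(r)=\begin{cases}2^{(r+2)/2}-2,& r\text{ even},\\ 5\cdot2^{(r-3)/2}-2,& r\text{ odd}\end{cases}$$
vertices. Akbari, Cameron and Khosrovshahi [1] conjectured that $\mu(r)$ is the maximum for every $r\ge2$. This was checked by computer for $r\le9$ [1, 6]. Haemers and Peeters [7] proved it for graphs containing an induced $\frac r2K_2$ or $\frac{r-3}2K_2+K_3$. The best general bound was $8\mu(r)+14$, due to Ghorbani, Mohammadian and Tayfeh-Rezaie [6], who also reduced the conjecture to $r\le46$.

The same authors solved the problem for bipartite graphs [4] and for triangle-free graphs [5]. The main theorem of [5] states that a reduced non-bipartite triangle-free graph of rank $r$ has at most $3\cdot2^{\lfloor r/2\rfloor-2}+\lfloor r/2\rfloor$ vertices, with equality only for a graph $\mathcal C_r$ described below.

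Torgašev [10] proved that only finitely many reduced graphs have $n_-=k$. He also found the maximum orders $2,6,14$ for $k=1,2,3$. Mohammadian [9] conjectured that the maximum is always $2^{k+1}-2$. See [2, Section 2] for a recent account of both conjectures.

### New results

Let $X$ be a $k$-set with two distinguished elements $a,b$. Join $a$ to $b$. For each nonempty subset of $X$ not containing both $a$ and $b$, add a vertex joined to the elements of that subset. Finally add a vertex $q$. Joining $q$ to the subsets containing $a$ gives $\mathcal C_{2k}$, and joining it to the subsets containing $a$ or $b$ gives $\mathcal C_{2k+1}$. These are the graphs of [5]. For $r\ge5$, the graph $\mathcal C_r$ is reduced, non-bipartite, triangle-free and of rank $r$. The graph $\mathcal C_5$ is the pentagon.

We need two more graphs. Take four *cells* $v_{ij}$ with $i,j\in\{1,2\}$, and five vertices $a_1,a_2,b_1,b_2,g$. Join $v_{ij}$ to $a_i,b_j,g$. Adding the edge $a_1a_2$ gives $\mathcal D_7$, and adding $b_1b_2$ as well gives $\mathcal D_8$.

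**Theorem 1.** *Let $G$ be reduced, non-bipartite and triangle-free, and let $k=\min\{n_+(G),n_-(G)\}$. Then $k\ge2$ and*
$$|G|\le3\cdot2^{k-2}+k.$$
*Equality holds exactly for $\mathcal C_5$ if $k=2$, for $\mathcal C_6,\mathcal C_7,\mathcal D_7,\mathcal D_8$ if $k=3$, and for $\mathcal C_{2k},\mathcal C_{2k+1}$ if $k\ge4$.*

Since $k=(r-|n_+-n_-|)/2$, this implies the bound of [5]. It is strictly stronger whenever $|n_+-n_-|\ge2$, and the leading term shrinks exponentially with this difference. The theorem also corrects the uniqueness statement of [5] at one rank: $\mathcal D_7$ has rank $7$ and order $9$, but unlike $\mathcal C_7$ it has no vertex of degree one.

To describe the extremal graphs in general, call a symmetric $\pm1$ matrix with unit diagonal a *sign matrix*. *Switching* an index negates its row and its column. Two sign matrices are *equivalent* if they differ by switchings and a relabelling of indices. The *double* of $S$ is
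$$\begin{pmatrix}S&S&\mathbf 1\\ S&S&-\mathbf 1\\ \mathbf 1^{\mathsf T}&-\mathbf 1^{\mathsf T}&1\end{pmatrix}.$$
Let $Z_1=(1)$, and let $Z_4=2I_4-J_4$, where $J$ is the all-one matrix. For $d=3$ and $d\ge5$, let $Z_d$ be the double of $Z_{d-2}$. Write $G+o$ for $G$ with an added isolated vertex $o$, and put $S(G)=J-2A(G+o)$.

**Theorem 2.** *A reduced graph $G$ of rank $r\ge2$ has at most $\mu(r)$ vertices. Equality holds if and only if $S(G)$ is equivalent to $Z_{r+1}$.*

**Theorem 3.** *A reduced graph $G$ with $n_-(G)=k$ has at most $2^{k+1}-2$ vertices. Equality holds if and only if $S(G)$ is equivalent to $Z_{2k+1}$.*

All three proofs delete the positions where two closest rows differ and study the twins that appear. This idea comes from [8] and was developed in [5, 6]. Our case division in Section 3 follows [5], and Step 2 of Section 5 adapts a rank-splitting argument of [6].

The new point for Theorems 2 and 3 is to run the induction on Seidel switching classes. This confines all distances between rows to a short interval, which is incompatible with small rank or small positive index. Lemma 5 uses the trace and Hadamard-power method (see Alon [3]) with Chebyshev polynomials. No computer search is used.

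## 2. Linear algebra

A real symmetric matrix $M$ indexed by $\Omega$ induces a nondegenerate form on $V=\mathbb R^\Omega/\ker M$, with indices $n_\pm=n_\pm(M)$. Let $x_v$ be the image of the basis vector $v$. Then $\langle x_u,x_v\rangle=M_{uv}$, and the $x_v$ satisfy the same linear relations as the rows of $M$. A principal submatrix $M[X]$ has the same indices as the form on $\operatorname{span}\{x_v:v\in X\}$.

A subspace is *totally isotropic* if the form vanishes on it. We use three standard facts.

* **(L1)** If $L$ is totally isotropic of dimension $e$, then $e\le\min\{n_+,n_-\}$ and $L^\perp$ has indices $(n_+-e,\,n_--e)$.
* **(L2)** If $\langle x,x\rangle>0$, then $x^\perp$ has indices $(n_+-1,\,n_-)$.
* **(L3)** If $E\perp W$, then $n_\pm(E)+n_\pm(W)\le n_\pm$.

## 3. Proof of Theorem 1

Call a graph *pointed* if it has the form $G+o$ with $G$ reduced (possibly empty). Its *index* is $\min\{n_+,n_-\}$. Put
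$$f(k)=3\cdot2^{k-2}+k+1.$$
A bipartite graph of index $k$ has rank $2k$. We quote two results on a pointed bipartite graph $G+o$ of index $k$.

* **(B1)** ([4]; see [5, Theorem 6].) It has at most $2^k+k$ vertices. For $k=2$, equality holds only if $G$ is the path on five vertices.
* **(B2)** ([5, Theorem 7].) If $k\ge3$ and it has more than $f(k)$ vertices, then $G$ has a bipartition with a class of size $k$.

**Lemma 4.** *Let $\Gamma=G+o$ be pointed, triangle-free and non-bipartite, of index at most $k$.*

*(a) The rows of $A(\Gamma)$ indexed by an independent set form a matrix of rank at most $k$.*

*(b) We have $k\ge2$, and every independent set of $\Gamma$ has at most $3\cdot2^{k-2}$ vertices.*

*(c) If $|\Gamma|\ge f(k)$ and $\Gamma$ has a vertex cover of size at most $k+1$, then $G$ is $\mathcal C_{2k}$ or $\mathcal C_{2k+1}$.*

*Proof.* Part (a) follows from (L1).

For (b), let $I$ be a maximum independent set, and consider the matrix of rows indexed by $I$. By maximality, every column outside $I$ is nonzero. As $\Gamma$ is not bipartite, there is an edge $ab$ outside $I$. The columns $a,b$ have disjoint supports, so they extend to a column basis $X$. This basis is disjoint from $I$ and has size at most $k$. Vertices of $I$ are determined by their neighbours in $X$, and none is adjacent to both $a$ and $b$. This proves (b).

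In (c), equality must hold in (b). So $|X|=k$, every subset of $X$ not containing both $a,b$ occurs, and exactly one vertex $q$ lies outside $I\cup X$. Write column $q$ as a combination of the columns in $X$. The one-element subsets show that the coefficients are $0$ or $1$. The two-element subsets then show that the support is $\{a,b\}$ or a single element $x$.

By triangle-freeness, $ab$ is the only edge in $X$. If the support is $\{a,b\}$, then $q$ has no neighbour in $X$, and $G=\mathcal C_{2k+1}$. If it is $\{x\}$ with $x\ne a,b$, then $q$ and $x$ are twins, which is impossible. If it is $\{a\}$, say, then the only possible neighbour of $q$ in $X$ is $b$, and this edge would make $q$ a twin of $a$. So $G=\mathcal C_{2k}$. ∎

We prove by induction on $k$ that a pointed non-bipartite triangle-free graph $\Gamma=G+o$ of index at most $k$ and order $N\ge f(k)$ comes from one of the graphs listed in Theorem 1.

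For $k=2$, Lemma 4(b) shows that $G$ has no independent triple. Since $R(3,3)=6$, it is the pentagon.

Let $k\ge3$. By induction and (B1), every pointed triangle-free graph of index at most $j<k$ has at most $2^j+j$ vertices. By Lemma 4(c), it suffices to find a vertex cover of size at most $k+1$, or to show that $k=3$ and $G$ is $\mathcal D_7$ or $\mathcal D_8$.

**Step 1: a closest pair.** Choose distinct nonadjacent vertices whose neighbourhoods have the smallest symmetric difference $T$. Put $t=|T|$ and $H=V(\Gamma)\setminus T$. Then $H$ contains $o$ and the chosen pair. Comparison with $o$ shows that every vertex of $G$ has degree at least $t$.

Suppose that the neighbourhoods of $i\ge2$ independent vertices differ only within a set of $\ell$ vertices. The Singleton and Plotkin bounds give
$$t\le\ell,\qquad i\le2^{\ell-t+1},\qquad t\le\frac{i\ell}{2(i-1)}.\tag{1}$$
(For the second, delete $t-1$ coordinates. For the third, note that each coordinate separates at most $i^2/4$ pairs.)

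Apply this to the neighbours of a vertex of maximum degree $\Delta$, with $\ell=N-\Delta-2$. As $\Delta\ge t$,
$$N\ge\Delta+2+2t(1-1/\Delta)\ge3t.$$
The case $N=10$, $t=3$ is impossible: $\Delta\ge4$ gives $N>10$, while $\Delta=3$ makes $G$ cubic of order $9$. It follows that
$$|H|\ge 2N/3\qquad\text{and}\qquad |H|>f(k-1)+1.\tag{2}$$
For $k\ge4$ the second inequality follows from $2f(k)/3>f(k-1)+1$. For $k=3$ it says $N-t\ge8$, and only the excluded case could violate it.

**Step 2: twins in $H$.** By minimality of $t$, two twins of $\Gamma[H]$ differ at every vertex of $T$. Hence twin classes have at most two elements. Let $\{y,y'\}$, for $y\in Y$, be the twin pairs. Let $Y'=\{y':y\in Y\}$ and let $P$ be the rest of $H$. Put $s=|Y|\ge1$ and $p=|P|$.

The set $Y\cup Y'$ is independent. Otherwise two pairs would be completely joined, and a vertex of $T$ would lie in a triangle. The graph $K=\Gamma[Y\cup P]$ is pointed, and
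$$|K|=s+p,\qquad N=|K|+s+t.$$

Let $U=\operatorname{span}\{x_v:v\in H\}$ and $L=U\cap U^\perp$. Then $L$ contains every $x_y-x_{y'}$. We claim that $\dim L=1$.

Otherwise (L1) gives $|K|\le\kappa:=2^{k-2}+k-2$. If $s\ge2$, a vertex $y_1\in Y$ agrees with one member of another pair on at least half of $T$. Thus $t\le t/2+p$, so $N\le3|K|-s$. Adding $2N/3\le|K|+s$ gives $N\le12\kappa/5$. If $s=1$, then $N\le\frac32(\kappa+1)\le12\kappa/5$ as well. But $12\kappa/5<f(k)$, since $7k-29<3\cdot2^{k-2}$. This proves the claim.

We may therefore label the pairs so that all the vectors $x_y-x_{y'}$ are equal. Then $T=T_1\cup T_2$, where $T_1$ is joined to all of $Y$ and none of $Y'$, and $T_2$ is joined to all of $Y'$ and none of $Y$. Both $T_i$ are independent. Put $t_i=|T_i|$ and assume $t_1\ge t_2$. By (L1), $K$ has index at most $k-1$. Triangle-freeness gives:
$$\text{no vertex of $P$ has neighbours in both $Y$ and $T$.}\tag{3}$$
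Also, if $o\notin P$, then $o\in Y'$ and $T_2=\emptyset$.

**Step 3: the case $|K|\le f(k-1)$.** By (2) we have $s\ge2$. Moreover,
$$s+t\ge3\cdot2^{k-3}+1,\qquad p-t=2|K|-N\le k-1.\tag{4}$$
If $t=1$, then $P\cup T$ is a vertex cover of size at most $k+1$, as required. So let $t\ge2$. We show that $s+t\le2^{k-2}+2$.

If $t_1=t_2=1$, the two columns of $T$ are linearly independent on $Y\cup Y'$. Extend them to a column basis for these rows. Both are constant on $Y$, so Lemma 4(a) gives $s\le2^{k-2}$.

If $t_1\ge2$, let $P_1$ consist of the vertices of $P$ with a neighbour in $Y$. Put $P_2=P\setminus P_1$ and $p_i=|P_i|$. The vertices of $Y$ differ only on $P_1$, so (1) and (4) give
$$p_2\le k-1,\qquad s\le2^{p_1-t+1}\le2^{k-p_2}.$$
By (3), two vertices of $T_1$ differ only on $T_2\cup(P_2\setminus\{o\})$. If $o\in P$, this gives $t_1\le p_2-1$. Otherwise it gives $t=t_1\le p_2$. In both cases $p_2\ge2$ and $t\le2p_2-2$. Hence
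$$s+t\le2^{k-p_2}+2p_2-2\le2^{k-2}+2,$$
because the middle expression is nonincreasing for integers $2\le p_2\le k-1$.

Comparing with (4) leaves only $k=3$, $s=t=2$, $|K|=6$ and $p=4$. There are two possibilities.

*Suppose $t_1=2$.* Then $p_1=p_2=2$ and $o\in Y'$. The four vertices of $Y\cup Y'$ have neighbourhoods $\emptyset$, $T$, $P_1$ and $T\cup P_1$. The two vertices of $T$ differ only on $P_2$, and so do those of $P_1$. As $t=2$, each vertex of $P_2$ has exactly one neighbour in $T$ and one in $P_1$. Since $T\cup P_1$ is independent and $\Gamma$ is not bipartite, the two vertices of $P_2$ are adjacent, and so have no common neighbour. Thus $G=\mathcal D_7$, with cells $T\cup P_1$.

*Suppose $T_1=\{w_1\}$ and $T_2=\{w_2\}$.* Then $o\in P$. By (B1) and the case $k=2$, the graph $K-o$ is a path $12345$, possibly with the edge $15$. We claim that we may take $Y=\{2,4\}$. For the pentagon this holds by symmetry.

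For the path, $\xi=x_1+x_5-x_3$ lies in $L$, so $\langle\xi,x_{w_1}+x_{w_2}\rangle=0$. Up to symmetry there are three other choices of $Y$.

* If $Y=\{1,3\}$, these two vertices differ in one place only, contradicting $t=2$.
* If $Y=\{1,4\}$, then (3) gives $\langle\xi,x_{w_1}+x_{w_2}\rangle=1$, a contradiction.
* If $Y=\{1,5\}$, the vertex $3$ must be adjacent to both $w_1$ and $w_2$. Then $\Gamma$ is bipartite with class $\{2,4,w_1,w_2\}$, a contradiction.

So $Y=\{2,4\}$. By (3), the only undetermined edges are $15$ and $w_1w_2$. At least one is present, as $\Gamma$ is not bipartite. Thus $G$ is $\mathcal D_7$ or $\mathcal D_8$, with cells $Y\cup Y'$.

**Step 4: the case $|K|>f(k-1)$.** By induction $K$ is bipartite. By (B1), its index is $k-1$, we have $k\ge4$, and
$$s+t\ge f(k)-(2^{k-1}+k-1)=2^{k-2}+2.\tag{5}$$
By (B2), $K$ has a bipartition $X\cup I$ with $|X|=k-1$ and $|I|\ge3\cdot2^{k-3}+2$, where $I$ contains the isolated vertex. Put $s_1=|Y\cap X|$, $s_2=|Y\cap I|$ and $j=s_1+t$. The set $X\cup T$ together with the partners of $Y\cap X$ is a vertex cover of size $k-1+j$. So it suffices to rule out $j\ge3$.

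*Suppose $s_2\ge2$.* The vertices of $Y\cap I$ differ only on $X\setminus Y$. By (1), $j\le k-1$ and $s_2\le2^{k-j}$. Hence $s+t\le2^{k-j}+j\le2^{k-3}+3$, contradicting (5).

*Suppose $s_2\le1$ and $s_1=0$.* All neighbours of $I$ lie in $X\cup T$, and $|I|\ge8$. By (1), $t\le\frac47(t+k-1)$. So $s+t\le1+\frac43(k-1)$, contradicting (5).

*Suppose $s_2\le1$ and $s_1\ge1$.* Take $y\in Y\cap X$ and $x\in X\setminus\{y\}$. Vertices of $I$ have distinct neighbourhoods in $X$, so at least $|I|-2^{k-2}>2^{k-3}$ of them are adjacent to $y$. These lie in $P$ and have no neighbour in $T$, by (3). Two of them agree on $X\setminus\{x\}$, so they differ only at $x$ and its possible partner. Thus $t\le2$ and $s+t\le k+2$.

By (5) equality holds, so $X\subseteq Y$ and $s_2=1$. The vertex of $Y\cap I$ is then isolated in $K$. Hence $o\notin P$ and $T=T_1$. Every vertex of $P$ lies in $I$ and has a neighbour in $X\subseteq Y$, so $T\cup P$ is independent by (3). Its complement $Y\cup Y'$ is also independent, a contradiction. This completes the induction.

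**The listed graphs attain the bound.** The graphs $\mathcal C_{2k}$ and $\mathcal C_{2k+1}$ have index at most $k$ because of their ranks. For those listed in the theorem, the bound just proved excludes a smaller index.

In $\mathcal D_7$ and $\mathcal D_8$, the cells span a totally isotropic space of dimension $3$, with the relation $x_{v_{11}}+x_{v_{22}}=x_{v_{12}}+x_{v_{21}}$. The vector $\xi=x_{a_1}+x_{a_2}-x_g$ is orthogonal to this space, and $\langle\xi,\xi\rangle=2$. In $\mathcal D_7$ we also have $x_g=x_{b_1}+x_{b_2}$, so the rank is at most $7$, and (L1) gives $(n_+,n_-)=(4,3)$. In $\mathcal D_8$, the vector $\eta=x_{b_1}+x_{b_2}-x_g$ is orthogonal to the cells and to $\xi$, and $\langle\eta,\eta\rangle=2$. The rank is at most $8$, so $(n_+,n_-)=(5,3)$. ∎

## 4. Sign matrices and a rank bound

Let $S$ be a sign matrix of order $N$. Call a triple $u,v,w$ *odd* if $S_{uv}S_{uw}S_{vw}=-1$. Put
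$$D(u,v)=\{w:S_{uv}S_{uw}S_{vw}=-1\},\qquad c(u,v)=|D(u,v)|.$$
These notions are invariant under switching. We have $u,v\notin D(u,v)$, and for all $u,v$,
$$(S^2)_{uv}=S_{uv}\,(N-2c(u,v)).\tag{6}$$
Distinct indices are *twins* if their rows agree up to sign, that is, if $c(u,v)=0$. A twin-free sign matrix of order at least $2$ contains an odd triple. The matrix of an odd triple is equivalent to $2I_3-J_3$, which has indices $(2,1)$.

Every sign matrix can be switched to have an all-one row. So, up to equivalence, the twin-free sign matrices are exactly the matrices $S(G)$ with $G$ reduced (possibly empty). The Schur complement of the $(o,o)$ entry of $S(G)$ is $-2A(G)$. Hence
$$\operatorname{rank}S(G)=\operatorname{rank}G+1,\qquad n_+(S(G))=n_-(G)+1.\tag{7}$$

Doubling preserves twin-freeness. It respects equivalence, since switching $y$ corresponds to switching and interchanging its two copies $y,y'$. Subtracting the first block row and column from the second shows that doubling raises each of $n_+,n_-$ by one. Thus $Z_d$ is twin-free of rank $d$, and $n_+(Z_{2d-1})=d$.

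Put $Z_2=Z_1$ by convention, and let $F(d)=|Z_d|$. Then $F(d)=\mu(d-1)+1$ for $d\ge3$, and
$$F(1),F(2),\ldots=1,\,1,\,3,\,4,\,7,\,9,\,15,\,19,\,31,\,39,\ldots$$

We need one more property of doubles.

**(D)** *A double of order $N>3$ has a pair with $c=1$, and no pair with $c=N-2$.*

Indeed, $c(y,y')=1$. A pair containing the last index has $c=(N-1)/2$. For any other pair $u,v$, the other copy of $u$ lies outside $D(u,v)$.

**Lemma 5.** *Let $S$ be a sign matrix of order $N$ and rank at most $d$, where $d\ge5$. Suppose that for some $m>0$ we have $m\le c(u,v)\le8m/5$ for all $u\ne v$. Then $N<F(d)$.*

*Proof.* Put $\gamma_{uv}=(13m-10c(u,v))/(3m)$. Then $\gamma_{uu}=13/3$, and $|\gamma_{uv}|\le1$ for $u\ne v$. By (6), the matrix $M=(S_{uv}\gamma_{uv})$ is a linear combination of $S$ and $S^2$. So its columns lie in the column space $U$ of $S$.

Let $Q_j(x)=\sum_i q_ix^i$ be the Chebyshev polynomial of the first kind of degree $j$, and put $\tau_j=Q_j(13/3)$. Define a symmetric matrix $B$ by
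$$B_{uv}=S_{uv}^{\,j}\,Q_j(\gamma_{uv})=\sum_{i=0}^j q_i\,(M_{uv})^i(S_{uv})^{j-i}.$$
Its columns are combinations of coordinatewise products of $j$ vectors of $U$. Hence
$$\operatorname{rank}B\le R:=\binom{d+j-1}{j}.$$
The diagonal entries of $B$ equal $\tau_j$, and the others lie in $[-1,1]$. The inequality $(\operatorname{tr}B)^2\le\operatorname{rank}B\cdot\operatorname{tr}B^2$ therefore gives
$$N(\tau_j^2-R)\le R(\tau_j^2-1).\tag{8}$$

For $d\le18$, take $j=1$. Then $N\le160d/(169-9d)$. This bound increases with $d$, and the following table settles these cases.

| $d$ | 5 | 6 | 7–8 | 9–11 | 12–15 | 16–17 | 18 |
|---|---|---|---|---|---|---|---|
| $N\le$ | 6 | 8 | 13 | 25 | 70 | 170 | 411 |
| $F(d)\ge$ | 7 | 9 | 15 | 31 | 79 | 319 | 639 |

For $d\ge19$, take $j=\lceil d/18\rceil\ge2$. Then $R\le R_j:=\binom{19j-1}{j}=\frac{18}{19}\binom{19j}{j}$. We have $R_2=666$ and $\tau_2^2=(329/9)^2>1332$. Also
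$$\frac{R_{j+1}}{R_j}=19\prod_{i=1}^{18}\frac{19j+i}{18j+i}<19e<52,\qquad \tau_{j+1}=\frac{26}3\tau_j-\tau_{j-1}\ge\frac{23}3\tau_j.$$
Since $(23/3)^2>52$, induction gives $\tau_j^2>2R_j$. Now (8) yields $N<2R$.

If $j=2$, then $2R=d(d+1)<2^{d/2}$, as $d\ge19$. If $j\ge3$, then $2R\le1332\cdot52^{j-2}<512^{j-1}<2^{d/2}$. In both cases $N<2^{d/2}\le F(d)$. ∎

## 5. Proof of Theorems 2 and 3

We treat both theorems at once, using either row of the following table.

| case | $h$ | $\delta$ | $\Phi(d)$ | $Z^{(d)}$ |
|---|---|---|---|---|
| rank | $\operatorname{rank}$ | 2 | $F(d)$ | $Z_d$ |
| inertia | $n_+$ | 1 | $2^d-1$ | $Z_{2d-1}$ |

By (7) and the properties of $Z_d$, both theorems follow from the next statement.

**Proposition 6.** *If $S$ is a twin-free sign matrix with $h(S)\le d$ and order $N\ge\Phi(d)$, then $S$ is equivalent to $Z^{(d)}$. In particular, $N=\Phi(d)$.*

*Proof.* We use induction on $d$.

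Two nonadjacent vertices of a reduced graph have linearly independent rows, so they force $n_+,n_-\ge2$ by (L1). Hence a reduced graph with rank at most $3$, or with $n_-\le1$, is empty or complete. The empty graph, $K_2$ and $K_3$ give $Z_1$, $Z_3$ and $Z_4$. This settles $d\le2\delta$.

Now let $d>2\delta$ and put $m=\Phi(d-\delta)\ge3$. Then $N\ge\Phi(d)=2m+1$. Let $t=\min_{u\ne v}c(u,v)\ge1$. In Steps 1–3 we assume
$$N-t>m+1,\tag{9}$$
and in Step 4 we show that (9) always holds.

**Step 1: a closest pair.** Choose $u,v$ with $c(u,v)=t$. Put $T=D(u,v)$ and let $H$ be its complement. Switch so that $S_{uv}=1$ and $S_{uw}=1$ for all $w\in T$. The vector $z=(x_u-x_v)/2$ satisfies $\langle z,x_w\rangle=1$ for $w\in T$ and $\langle z,x_w\rangle=0$ for $w\in H$. In particular $z\ne0$ and $\langle z,z\rangle=0$.

Switch within $H\setminus\{u,v\}$ so that twins of $S[H]$ have equal rows on $H$. By minimality of $t$, such twins have opposite entries throughout $T$. So twin classes have at most two elements. Let $\{y,y'\}$, for $y\in Y$, be the twin pairs, with $u\in Y$ and $u'=v$. Define $Y'$ accordingly, and let $P$ be the rest of $H$. Put $s=|Y|$ and $p=|P|$. The matrix $K=S[Y\cup P]$ is twin-free.

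The vectors $x_y-x_{y'}$ span a totally isotropic space orthogonal to all $x_w$ with $w\in H$. If its dimension were at least $2$, then (L1) and induction would give
$$N-t\le2|K|\le2\Phi(d-2\delta)\le m,$$
contrary to (9). So we may label the pairs such that $x_y-x_{y'}=2z$ for all $y\in Y$. Thus
$$S_{yw}=1,\qquad S_{y'w}=-1\qquad(y\in Y,\ w\in T).$$

By (L1), $h(K)\le d-\delta$, so $|K|=s+p\le m$. Since $N=|K|+s+t$, inequality (9) gives $s\ge2$. Also $t-p=N-2|K|>0$.

**Step 2: an orthogonal splitting.** We claim that $B=S[Y]$ and $C=S[T\cup\{u,v\}]$ are twin-free.

Suppose $y_1,y_2$ are twins in $B$, and let $\varepsilon=S_{y_1y_2}$. Put $y^*=y_2$ if $\varepsilon=1$, and $y^*=y_2'$ otherwise. On $Y\cup Y'\cup T$, row $y_1$ is $\varepsilon$ times row $y^*$. So $c(y_1,y^*)\le p<t$, a contradiction.

In $C$, each triple $u,v,w$ with $w\in T$ is odd, so twins must both lie in $T$. They agree at $u$, hence on $T$, and they also agree on $Y\cup Y'$. Again this gives $c\le p<t$. The claim follows.

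Consider the subspaces
$$E=\operatorname{span}\{x_y-z:y\in Y\},\qquad W=\operatorname{span}(\{z\}\cup\{x_w:w\in T\}).$$
They are orthogonal, and the vectors $x_y-z$ have Gram matrix $B$. The vectors indexed by $T\cup\{u,v\}$ span $W\oplus\mathbb R(x_u-z)$, and $\langle x_u-z,x_u-z\rangle=1$. So $h(C)=h(W)+1$. Put $a=h(B)$ and $b=h(C)$. By (L3),
$$a+b\le d+1.$$
Both $B$ and $C$ contain odd triples, so $a,b\ge\delta+1$. Hence also $a,b\le d-\delta$.

For all $a,b\ge\delta+1$ we have
$$\Phi(a)+\Phi(b)\le\Phi(a+b-\delta-1)+3,\tag{10}$$
with equality exactly when $a$ or $b$ equals $\delta+1$. In the inertia case, (10) is just $(2^a-4)(2^b-4)\ge0$. In the rank case it is an equality for $a=3$. For $a\ge4$, put $g(b)=F(a+b-3)-F(b)$. Then $g(b+2)=2g(b)>0$ for $b\ge3$, and $g(4)-g(3)=F(a+1)-F(a)-1>0$. So $g(b)>g(3)=F(a)-3$ for all $b\ge4$, as required.

By induction and (10),
$$s+(t+2)\le\Phi(a)+\Phi(b)\le m+3.$$
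Hence $N=|K|+s+t\le2m+1$, and equality holds throughout. Therefore $|K|=m$, $s+t=m+1$, and one of $s$ and $t+2$ equals $\Phi(\delta+1)=3$. By induction, $K$ is equivalent to $Z^{(d-\delta)}$.

**Step 3: the equality case.** If $t=1$, then $p=0$ and $S$ is the double of $K$. So $S$ is equivalent to $Z^{(d)}$, as desired.

Suppose $t>1$. Then $s=3$ and $|C|=m>3$, so $C$ is equivalent to $Z^{(d-\delta)}$ by induction. Within $C$ we have $c(u,v)=|C|-2$. By (D), $C$ is not equivalent to a double. Hence we are in the rank case with $d=6$, and both $C$ and $K$ are equivalent to $Z_4$.

Write $T=\{w_1,w_2\}$ and $P=\{q\}$. All triples of $C$ are odd, so $S_{w_1w_2}=-1$. The vector $\xi=x_{w_1}-x_{w_2}$ is orthogonal to $E$ and to $z$, and $\langle\xi,\xi\rangle=4$. Since $B$ is nonsingular and $\dim z^\perp\le5$, we have an orthogonal decomposition
$$z^\perp=E\oplus\mathbb R\xi\oplus\mathbb Rz.$$
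Let $\eta$ be the component of $x_q\in z^\perp$ in $E$, and put $\beta=(S_{qy})_{y\in Y}$. Then $\langle\eta,\eta\rangle=\beta^{\mathsf T}B^{-1}\beta$. This number is unchanged by switching $K$, so it equals $\mathbf 1^{\mathsf T}(2I_3-J_3)^{-1}\mathbf 1=-3$. Since $|\langle x_q,\xi\rangle|\le2$, we obtain
$$1=\langle x_q,x_q\rangle=-3+\tfrac14\langle x_q,\xi\rangle^2\le-2,$$
a contradiction.

**Step 4: inequality (9) holds.** Suppose that $N-t\le m+1$. Then $t\ge m$.

Take any $u\ne v$ and put $D=D(u,v)$. The vector $\zeta=x_u+S_{uv}x_v$ has $\langle\zeta,\zeta\rangle=4$ and is orthogonal to every $x_w$ with $w\in D$. By (L2), $h(S[D])\le d-1$. If $|D|>m+1\ge N-t$, then $D$ meets $D(y_1,y_2)$ for all $y_1\ne y_2$, so $S[D]$ is twin-free. By induction,
$$c(u,v)\le\max\{m+1,\Phi(d-1)\}.\tag{11}$$

*The rank case.* The maximum in (11) is $F(d-1)$. If $d$ is odd, then $F(d-1)=(5m+1)/4\le8m/5$.

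If $d$ is even, then $F(d-1)=(8m+3)/5>m+2$. Suppose that $|D|=F(d-1)$. Then $S[D]$ is equivalent to $Z_{d-1}$, so by (D) it has a pair with $c=1$ within $D$. This gives $t\le1+N-|D|$, and so $|D|\le m+2$, a contradiction. Hence $|D|\le F(d-1)-1<8m/5$.

For either parity, $m\le c(u,v)\le8m/5$ for all $u\ne v$. Lemma 5 now gives $N<F(d)$, a contradiction.

*The inertia case.* Here $\Phi(d-1)=m$, so $N-m-1\le c(u,v)\le m+1$. As $N\ge2m+1$, equation (6) shows that all off-diagonal entries of $S^2$ lie in $[-1,1]$. The eigenvalues $\theta_1,\dots,\theta_N$ of $S$ therefore satisfy
$$\sum_i(\theta_i^2-N)^2=\operatorname{tr}\big((S^2-NI)^2\big)\le N(N-1)<N^2.$$
So no $\theta_i$ is zero, and $\sum_i(|\theta_i|-\sqrt N)^2<N$. By Cauchy–Schwarz, $\sum_i\big||\theta_i|-\sqrt N\big|<N$. Consequently
$$N=\operatorname{tr}S=\sum_i\theta_i<\sqrt N\,\big(n_+(S)-n_-(S)\big)+N.$$
Thus $n_+(S)>n_-(S)$. Since $S$ is nonsingular, $N<2n_+(S)\le2d$. This contradicts $N\ge2^d-1$, because $d\ge3$.

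This proves Proposition 6, and with it Theorems 2 and 3. ∎
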